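# Untwisting the multiplicative unitary: a short proof of Kasprzak's theorem on Rieffel deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak showed that a C\*-algebra with an action of an abelian group can be deformed by a 2-cocycle on the dual group without changing its crossed product. He also showed that the resulting deformation of $C_0(G)$ is a quantum group, dual to the Enock–Vainerman twist of $C_r^*(G)$. We give a short proof of both results. After one unitary conjugation, the deformed multiplicative unitary becomes the undeformed one, placed between two projective representations. The pentagon equation, manageability and duality can be read off from this product. The Haar weight becomes an ordinary integral over $G$.

## 1. The theorem

We write $[S]$ for the closed linear span of $S$. Let $\Gamma$ be a locally compact abelian group, and let $X$ be its dual, written additively. Let $\Psi:X\times X\to\mathbb T$ be a continuous normalized 2-cocycle:
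$$\Psi(x,y)\Psi(x+y,z)=\Psi(x,y+z)\Psi(y,z),\qquad \Psi(0,x)=\Psi(x,0)=1 .$$

A strictly continuous unitary representation $\lambda:\Gamma\to M(B)$ defines a nondegenerate homomorphism $C_0(X)\to M(B)$, whose extension sends the character $\gamma$ to $\lambda_\gamma$. We write it as $f\mapsto f(p)$ and call $p$ the *variable* of $\lambda$. We use the same notation for bounded \*-strongly continuous operator-valued functions, and for functions of several commuting variables. The product of two commuting representations corresponds to the sum of their variables.

### Deformation of algebras

A *$\Gamma$-product* is a triple $(B,\lambda,\theta)$, where $\theta$ is a continuous action of $X$ on $B$ with $\theta_x(f(p))=f(p+x)$. Put $C=\{f(p):f\in C_0(X)\}$. The *Landstad algebra* $\mathcal L(\theta)$ consists of those $a\in M(B)$ for which

- $a$ is fixed by $\theta$;
- $\gamma\mapsto\lambda_\gamma a\lambda_\gamma^*$ is norm continuous;
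- $CaC\subset B$.

Put $\theta^\Psi_x(b)=\bar\Psi(p,x)\,\theta_x(b)\,\Psi(p,x)$.

**Theorem A** ([K, 3.1, 3.2, 3.6, 3.10, 3.13]). *Let $B=A\rtimes\Gamma$, with dual action $\theta$, and put $A^\Psi=\mathcal L(\theta^\Psi)$.*

1. *$(B,\lambda,\theta^\Psi)$ is a $\Gamma$-product, $A^\Psi$ is a C\*-algebra, and $A^\Psi\rtimes_{\operatorname{Ad}\lambda}\Gamma=B$ canonically.*
2. *A nondegenerate representation of $B$ is faithful on $A$ if and only if it is faithful on $A^\Psi$.*
3. *$A$ is nuclear if and only if $A^\Psi$ is. If $\Gamma=\mathbb R^n$, then $K_*(A^\Psi)\cong K_*(A)$.*

### Deformation of groups

Let $\Gamma$ be a closed abelian subgroup of a locally compact group $G$. Let $H=L^2(G)$, with right Haar measure, and let $R$ and $L$ be the unitary right and left regular representations. We realize $C_r^*(G)$ using $R$. Let $b\mapsto b^\top$ be the transposition on $\mathcal B(H)$ defined by complex conjugation of functions, so that $R_g^\top=R_g^*$. On $C_r^*(G)$ this is the usual antipode.

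The Kac–Takesaki operator $V\in M(C_r^*(G)\otimes C_0(G))$ is the function $g\mapsto R_g$. Its slices in the two legs are dense in $C_0(G)$ and $C_r^*(G)$. The formula $\hat\Delta(b)=V^*(1\otimes b)V$ gives the comultiplication $R_g\mapsto R_g\otimes R_g$.

Let $B=C_0(G)\rtimes\Gamma^2$, where $(\gamma,\gamma')$ acts by $f\mapsto f(\gamma^{-1}\cdot\gamma')$. Let $\pi$ represent $B$ on $H$ by multiplication operators and $\pi(\lambda_{\gamma,\gamma'})=L_\gamma R_{\gamma'}$. Let $D\subset M(B)$ be the deformation of $C_0(G)$ by the cocycle
$$\Psi'\big((x,y),(x',y')\big)=\bar\Psi(-x,-x')\,\Psi(y,y').$$

In this setting $p,q,r$ denote the variables of $R_\gamma$, $\lambda_{\gamma,e}^*$ and $\lambda_{e,\gamma}$, respectively. We keep the letters $q,r$ after applying $\pi$. Numerical subscripts indicate tensor legs. Define
$$V^\Psi=\bar\Psi(p,q-p)\,V\,\Psi(p,r)\in M(C_r^*(G)\otimes B),\qquad W=(\mathrm{id}\otimes\pi)V^\Psi,$$
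$$\Omega=\Psi(p_1,p_2),\qquad u(x)=\Psi(-x,x),\qquad J=u(p).$$
For $\omega\in\mathcal B(H)_*$ put $a_\omega=(\omega\otimes\mathrm{id})W$ and $f_\omega(g)=\omega(R_g)$.

The comultiplication of $C_0(G)$ and the map $\lambda_{\gamma,\gamma'}\mapsto\lambda_{\gamma,e}\otimes\lambda_{e,\gamma'}$ form a covariant pair. They define $\Delta_0:B\to M(B\otimes B)$. Put
$$\Upsilon=\bar\Psi(r_1,q_2-r_1),\qquad \Delta^\Psi=\Upsilon\,\Delta_0(\cdot)\,\Upsilon^* .$$

As in [K], quantum groups are understood through Woronowicz's theorem, of which we need one special case. A unitary $W$ on $H\otimes H$ is *multiplicative* if $W_{12}^*W_{23}W_{12}=W_{13}W_{23}$. It is *manageable with $Q=1$* if there is a unitary $\widetilde W$ such that $((\mathrm{id}\otimes\mu)W)^\top=(\mathrm{id}\otimes\mu)\widetilde W$ for every normal functional $\mu$.

> **Woronowicz [W, §1, Theorem 1.5].** For such a $W$, the spaces $\mathcal A=[(\omega\otimes\mathrm{id})W]$ and $\hat{\mathcal A}=[(\mathrm{id}\otimes\omega)W^*]$ are nondegenerate C\*-algebras, and $W\in M(\hat{\mathcal A}\otimes\mathcal A)$. The map $\Delta(a)=W(a\otimes1)W^*$ is a comultiplication on $\mathcal A$ with the cancellation property, and $(\mathrm{id}\otimes\Delta)W=W_{12}W_{13}$. The antipode $\kappa:(\omega\otimes\mathrm{id})W\mapsto(\omega\otimes\mathrm{id})W^*$ extends to a \*-anti-automorphism that reverses $\Delta$. The dual quantum group is obtained in the same way from $W_{21}^*$.

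**Theorem B** ([K, 4.4, 4.6, 4.8, 4.11, 4.12, 4.15–4.20]).

1. *$W$ is multiplicative and manageable, with $Q=1$ and $\widetilde W=(J\otimes1)W^*(J^*\otimes1)$.*
2. *The slices $(\omega\otimes\mathrm{id})V^\Psi$ are dense in $D$, and $\pi$ identifies $(D,\Delta^\Psi|_D)$ with the quantum group of $W$.*
3. *The dual quantum group is $C_r^*(G)$, with comultiplication $b\mapsto\Omega_{21}^*\hat\Delta(b)\Omega_{21}$ and antipode $b\mapsto J^*b^\top J$.*
4. *Suppose that the modular function of $G$ is trivial on $\Gamma$. Then the map $a_\omega\mapsto f_\omega$, for $f_\omega\in L^2(G)$, is well defined and closable. Its closure $\eta$ is the GNS map of a faithful, densely defined, lower semicontinuous, right invariant trace $h$ on $D$. Moreover, $W$ is the canonical multiplicative unitary of $h$:*
$$\eta\big((\mathrm{id}\otimes\varphi)\Delta^\Psi(a)\big)=\big((\mathrm{id}\otimes\varphi)W\big)\eta(a)\qquad(\varphi\in D^*,\ a\in\operatorname{dom}\eta).$$

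The antipode in [K, 4.12] is printed with $J$ and $J^*$ interchanged. The formula above is the one that follows from part 1.

## 2. Earlier proofs and what is new

The deformation originates with Rieffel [R1, R2]. The twisted comultiplication and its multiplicative unitary go back to Landstad [L2] and Enock–Vainerman [EV].

Kasprzak deduces Theorem A from Landstad's duality theorem [L1], which is proved by integrating the dual action. The generalization in [BNS] obtains the equality of crossed products from the duality theorems of Quigg and Vaes [Q, V]. See also [NT].

Theorem B has been extended to quantum groups $G$, with weaker or no modular hypotheses. Fima and Vainerman [FV] treat bicharacters, using modular theory and dual weights. Neshveyev–Tuset [NT] and Skalski–Viselter [SV] use De Commer's twisting theorem [DC], and [SV] otherwise largely follows Kasprzak. For the theorem as stated above, Kasprzak's proof is the most direct that I know.

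The new ingredient here is one identity. Let $v$ and $w$ be the regular projective representations of $X$ with cocycles $\Psi$ and $\bar\Psi$, acting on separate Hilbert spaces. Then
$$T\,V^\Psi\,T^*=w(p)\,V\,v(p),\qquad\text{where } T=w(q)\,v(r).\tag{$\star$}$$
In [K], the invariance of $V^\Psi$ under the twisted dual action, the pentagon equation, manageability and the computation of the dual algebra require four different arguments. Each follows from $(\star)$ in a few lines.

The identity also realizes each $a\in D$ as an operator-valued function $a(\cdot)$ on $G$. This gives an explicit formula for the trace in B(4):
$$h(a)\,1=\int_G a(g)\,dg\qquad(a\ge0).$$
It replaces Kasprzak's separate product formula, his second deformation used to prove closability, and his appeal to an external criterion for Haar weights. The same conjugation proves Theorem A without Landstad's theorem or Takai duality.

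Several ideas are borrowed.

- Trivializing a cocycle by a projective representation is the Packer–Raeburn trick [PR].
- Embedding a deformation in a tensor product is the splitting homomorphism of Connes and Dubois-Violette [CD], who apply it to torus deformations of classical groups. The general embedding, and the generation of the deformation by slices, appear in [BNS, NT].
- The density criterion in Lemma 1 is [K, 2.6]. We reprove it by the slicing method of [Q, V].
- The density and comultiplication computations in §4.4 are condensed from [K].

No result of these papers is assumed. Beyond textbook facts, we use Woronowicz's theorem above and, for the K-theory statement only, Connes' isomorphism $K_i(A\rtimes\mathbb R^n)\cong K_{i+n}(A)$ [C]. Both are also used in [K]. We do not treat the complements on functoriality and cohomologous cocycles in [K], or the example $SL(2,\mathbb C)$.

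## 3. Proof of Theorem A

**Lemma 1.** *Let $(B,\lambda,\theta)$ be a $\Gamma$-product and put $\mathcal L=\mathcal L(\theta)$. Let $S\subset\mathcal L$ be a closed $\operatorname{Ad}\lambda$-invariant subspace with $[CSC]=B$. Then $S=\mathcal L$, this is a nondegenerate C\*-subalgebra of $M(B)$, and $\mathcal L\rtimes\Gamma=B$.*

*Proof.* Let $e_i=\int k_i(\gamma)\lambda_\gamma\,d\gamma$, where the $k_i$ are probability densities whose supports shrink to the identity. For $a\in\mathcal L$ we have $\|e_ia-ae_i\|\to0$. Hence $ac=\lim e_iac\in B$ for all $c\in C$. It follows that $\mathcal L$ is closed under products, so it is a C\*-algebra.

The canonical homomorphism $\Phi:\mathcal L\rtimes\Gamma\to M(B)$ has image $[\mathcal LC]=[C\mathcal LC]=B$. In particular, $\mathcal L$ is nondegenerate.

Represent $B$ faithfully and nondegenerately on $\mathcal H$, and let $b\in B$ act on $L^2(X;\mathcal H)$ as the function $x\mapsto\theta_x(b)$. Then $a\in\mathcal L$ acts as $a\otimes1$, and $\lambda_\gamma$ acts as $\lambda_\gamma\otimes\gamma$. Pass to $L^2(\Gamma;\mathcal H)$ by the Fourier transform, and conjugate by the function $s\mapsto\lambda_s^*$. We obtain a representation $\Theta$ of $B$ with
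$$(\Theta(a)\xi)(s)=\lambda_s^*a\lambda_s\,\xi(s),\qquad(\Theta(\lambda_\gamma)\xi)(s)=\xi(\gamma^{-1}s).$$
Thus $\Theta\circ\Phi$ is the regular representation of $\mathcal L\rtimes\Gamma$. It is faithful because $\Gamma$ is abelian, so $\Phi$ is injective.

Now slice by normal functionals on $\mathcal B(L^2(\Gamma))$. The algebra $\Theta(C)$ acts only on this leg, and it acts nondegenerately. So the slices of $\Theta(B)=[\Theta(C)\Theta(S)\Theta(C)]$ have the same closed span as those of $\Theta(S)$, namely
$$\Big[\int k(s)\,\lambda_s^*a\lambda_s\,ds:\ k\in L^1(\Gamma),\ a\in S\Big]=S .$$
The same argument applies to $\mathcal L$ in place of $S$. Hence $S=\mathcal L$. ∎

In particular, $\mathcal L(\theta)=A$ for the dual action on $A\rtimes\Gamma$.

On $E=L^2(X)$ define
$$(v_x\xi)(y)=\Psi(x,y-x)\,\xi(y-x),$$
and define $w_x$ in the same way from $\bar\Psi$. These are strongly continuous families of unitaries. The cocycle identity gives
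$$v_xv_y=\Psi(x,y)v_{x+y},\qquad w_xw_y=\bar\Psi(x,y)w_{x+y}.\tag{1}$$
Consequently $u$ is even, and
$$v_{-x}=u(x)v_x^*,\qquad w_{-x}=\bar u(x)w_x^*.\tag{2}$$

Multiplication by a character $\gamma$ satisfies $\gamma v_x\gamma^*=\langle x,\gamma\rangle v_x$. The coefficients $x\mapsto\nu(v_x)$, for $\nu\in\mathcal B(E)_*$, therefore form a subspace of $C_0(X)$ that is stable under multiplication by characters. Its closure is an ideal with no common zero. The same holds for $w$. Thus
$$\text{the coefficients of }v,\text{ and those of }w,\text{ are dense in }C_0(X).\tag{3}$$

For a $\Gamma$-product and $b\in M(B)$, put
$$j^v(b)=v(p)(b\otimes1)v(p)^*,\qquad j^v_\nu=(\mathrm{id}\otimes\nu)j^v .$$

**Lemma 2.** *$(B,\lambda,\theta^\Psi)$ is a $\Gamma$-product, and*
$$(\theta_x\otimes\mathrm{id})\circ j^v=j^v\circ\theta_x^\Psi .\tag{4}$$
*The maps $j^v_\nu$ are $C$-bimodule maps, commute with $\operatorname{Ad}\lambda$, and send $\mathcal L(\theta^\Psi)$ into $\mathcal L(\theta)$. Moreover, $[j^v_\nu(B):\nu\in\mathcal B(E)_*]=B$. All this holds for any strongly continuous projective unitary representation $v$ with cocycle $\Psi$.*

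*Proof.* By (1), $v(p+x)=v(p)(\bar\Psi(p,x)\otimes v_x)$, which gives (4). Since $j^v$ is injective, $\theta^\Psi$ is an action. It is continuous, and it agrees with $\theta$ on functions of $p$.

The bimodule and commutation properties hold because $v(p)$ commutes with scalar functions of $p$. Let $\mathbb K$ be the compact operators on $E$. Since $v(p)$ is a unitary multiplier of $C\otimes\mathbb K$,
$$[(1\otimes\mathbb K)\,j^v(B)\,(1\otimes\mathbb K)]=[(C\otimes\mathbb K)(B\otimes1)(C\otimes\mathbb K)]=B\otimes\mathbb K .$$
Slicing gives $[j^v_\nu(B):\nu]=B$. Together with (4), these facts show that $j^v_\nu$ carries each Landstad condition for $\theta^\Psi$ to the same condition for $\theta$. ∎

**Proof of A(1).** We have $(\theta^\Psi)^{\bar\Psi}=\theta$. Apply Lemma 2 to $\theta^\Psi$, $\bar\Psi$ and $w$. It shows that $S=[j^w_\nu(A):\nu]$ is an invariant subspace of $A^\Psi$, with
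$$[CSC]=[j^w_\nu(CAC):\nu]=B.$$
Lemma 1 finishes the proof. The roles of $A$ and $A^\Psi$ are now symmetric, so one direction suffices in each remaining equivalence.

**Proof of A(2).** If a representation of $B$ annihilates $a\in A^\Psi$, then it annihilates every $j^v_\nu(a)\in A$. If it is faithful on $A$, all these slices vanish. Hence $j^v(a)=0$ and $a=0$.

**Proof of A(3).** The K-theory statement follows from A(1) and Connes' isomorphism.

For nuclearity, note that $x\mapsto w_x\otimes v_x$ is an ordinary representation. Let $P$ be its spectral measure on $\Gamma$. For a unit vector $\zeta\in E\otimes E$, with vector state $\omega_\zeta$, we have
$$(\mathrm{id}\otimes\omega_\zeta)(j^w\otimes\mathrm{id})j^v(a)=\int_\Gamma\lambda_\gamma a\lambda_\gamma^*\,d\langle\zeta,P(\gamma)\zeta\rangle\qquad(a\in A^\Psi).$$
Conjugation by $1\otimes\gamma$ translates $P$, so $P$ has full support. We can therefore concentrate the measure on the right near the identity. Hence these maps approximate $\mathrm{id}_{A^\Psi}$ pointwise in norm.

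After a small perturbation, $\zeta\in E\otimes E_0$ with $\dim E_0=n<\infty$. By Lemma 2, the map then factors as $A^\Psi\to M_n(A)\to A^\Psi$ through completely positive contractions, the first being the compression of $j^v$ to $E_0$. So $A^\Psi$ is nuclear if $A$ is. ∎

## 4. Proof of Theorem B(1)–(3)

### 4.1. The factorization

From now on, $w$ acts on the first factor of $E\otimes E$ and $v$ on the second. By the definition of the action of $\Gamma^2$,
$$(1\otimes\lambda_{\gamma,\gamma'})\,V\,(1\otimes\lambda_{\gamma,\gamma'})^*=(R_\gamma^*\otimes1)\,V\,(R_{\gamma'}\otimes1).\tag{5}$$
In terms of variables, this says that
$$F(r)\,V=V\,F(p+r),\qquad F(q-p)\,V=V\,F(q).\tag{6}$$
Here $F$ may take values in operators on additional legs. Put
$$T=w(q)v(r),\qquad\mathbb V=w(p)\,V\,v(p).$$
By (1) and (6),
$$\begin{aligned}
T\,V^\Psi&=w(q)\bar\Psi(p,q-p)\;V\;v(p+r)\Psi(p,r)\\
&=w(p)w(q-p)\;V\;v(p)v(r)\\
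&=w(p)\,V\,w(q)v(p)v(r)=\mathbb V\,T.
\end{aligned}$$
This proves $(\star)$.

We also write $T$ and $\mathbb V$ for their images under $\pi$. Thus $\mathbb V$ is obtained from $W$ by applying the injective normal homomorphism $a\mapsto T(a\otimes1)T^*$ to the second leg.

### 4.2. The pentagon equation

Left translations commute with $R(G)''$. So the factor $\bar\Psi(p,q-p)$ cancels in $W^*(1\otimes b)W$, and
$$W^*(1\otimes b)W=\Omega^*\hat\Delta(b)\Omega\qquad(b\in R(G)'').\tag{7}$$
The pentagon equation therefore reads
$$W_{13}W_{23}=\Omega_{12}^*\,(\hat\Delta\otimes\mathrm{id})(W)\,\Omega_{12}.$$
By $(\star)$, it suffices to prove this with $\mathbb V$ in place of $W$. Factors on different legs commute, so (1) gives
$$\mathbb V_{13}\mathbb V_{23}=w(p_1)w(p_2)\,V_{13}V_{23}\,v(p_1)v(p_2)=\Omega_{12}^*\,w(p_1+p_2)\,V_{13}V_{23}\,v(p_1+p_2)\,\Omega_{12}.$$
This is the required identity.

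### 4.3. Manageability and the dual

Take $\mu\in\mathcal B(H)_*$ and $\nu,\nu'\in\mathcal B(E)_*$. Put
$$b=(\mathrm{id}\otimes\mu)V,\qquad\phi(x)=\nu(w_x),\qquad\phi'(x)=\nu'(v_x).$$
Then
$$(\mathrm{id}\otimes\mu\otimes\nu\otimes\nu')\mathbb V=\phi(p)\,b\,\phi'(p).\tag{8}$$
By (3), these elements have closed span $C_r^*(G)$. By $(\star)$, so do the slices $(\mathrm{id}\otimes\mu)W$. Hence the dual algebra is $C_r^*(G)$. Its comultiplication is the flip of (7).

The transpose of (8) is $\phi'(-p)\,b^\top\phi(-p)$, and $b^\top=(\mathrm{id}\otimes\mu)V^*$. So this transpose is the corresponding slice of
$$v(-p)\,V^*\,w(-p)=(J\otimes1)\,\mathbb V^*\,(J^*\otimes1),$$
where we used (2). Product functionals span a dense subspace of the predual, so $(\star)$ gives
$$\big((\mathrm{id}\otimes\mu)W\big)^\top=J\,\big((\mathrm{id}\otimes\mu)W^*\big)\,J^* .$$
This is manageability, with the stated $\widetilde W$.

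The dual antipode sends $(\mathrm{id}\otimes\mu)W^*$ to $(\mathrm{id}\otimes\mu)W$. It is therefore $b\mapsto(JbJ^*)^\top=J^*b^\top J$, since $u$ is even. This proves B(1) and B(3).

### 4.4. Identification with the Rieffel deformation

We apply Lemma 1 to $S=[(\omega\otimes\mathrm{id})V^\Psi:\omega\in\mathcal B(H)_*]$.

*Fixed points.* The map $(x,y)\mapsto w_{-x}v_y$ is a projective representation with cocycle $\Psi'$. Its homomorphism $j$ from Lemma 2 is conjugation by $T$. Since $\mathbb V$ is fixed by the undeformed dual action, (4) and $(\star)$ show that the elements of $S$ are fixed by $\theta^{\Psi'}$.

*Continuity.* Functions of $p,q,r$ commute with each other, so $V^\Psi$ also satisfies (5). Thus $\operatorname{Ad}\lambda_{\gamma,\gamma'}$ acts on slices by replacing $\omega$ with $\omega(R_\gamma^*\,\cdot\,R_{\gamma'})$. This functional depends norm continuously on $(\gamma,\gamma')$. So $S$ is invariant and its orbits are norm continuous.

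*Density.* Let $C_p,C_q,C_r$ be the images of $C_0(X)$ for the three variables, so that $C=[C_qC_r]$. The cocycle factors in $V^\Psi$ are unitary multipliers of $C_p\otimes C_q$ and $C_p\otimes C_r$. Hence
$$(C_p\otimes C_q)\,V^\Psi\,(C_p\otimes C_r)=(C_p\otimes C_q)\,V\,(C_p\otimes C_r).$$
Slicing the first leg gives $[C_qSC_r]=[C_q\,C_0(G)\,C_r]$. Therefore $[CSC]=B$, which also gives the third Landstad condition.

By Lemma 1, $S=D$. By A(2), $\pi$ is faithful on $D$, so it identifies $D$ with the algebra of $W$. Under this identification $W$ corresponds to $V^\Psi$, because their slices correspond.

To identify the comultiplication, it remains to check that $(\mathrm{id}\otimes\Delta^\Psi)V^\Psi=V^\Psi_{12}V^\Psi_{13}$. Put $s=q_3-p-r_2$. Moving $\Upsilon$ and $\Upsilon^*$ inwards by (6) gives
$$(\mathrm{id}\otimes\Delta^\Psi)V^\Psi=\bar\Psi(p,q_2-p)\,V_{12}\;\bar\Psi(p+r_2,s)\Psi(r_2,s)\;V_{13}\,\Psi(p,r_3).$$
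By the cocycle identity, the middle factor equals $\Psi(p,r_2)\bar\Psi(p,q_3-p)$. This proves B(2). ∎

## 5. Proof of Theorem B(4)

Identify $D$ with $\pi(D)$. By $(\star)$, the operator $T(a_\omega\otimes1)T^*$ on $L^2(G;E\otimes E)$ is multiplication by the function
$$a_\omega(g)=(\omega\otimes\mathrm{id})\big(w(p)\,(R_g\otimes1)\,v(p)\big).$$
Taking norm limits, $T(a\otimes1)T^*$ is multiplication by a bounded \*-strongly continuous function $a(\cdot)$ for every $a\in D$.

Let $\mathfrak N$ be the set of $a\in D$ for which there is a vector $\eta(a)\in H$ with
$$a(\cdot)\zeta=T(\eta(a)\otimes\zeta)\qquad\text{for all }\zeta\in E\otimes E.\tag{9}$$
Equalities of functions on $G$ are understood locally almost everywhere. Directly from (9), the map $\eta$ is well defined, linear, injective and closed. Multiplying (9) by $T(b\otimes1)T^*$ shows that $\mathfrak N$ is a left ideal, with $\eta(ba)=b\,\eta(a)$.

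**Step 1: $\mathfrak N$ is self-adjoint, and $\|\eta(a^*)\|=\|\eta(a)\|$.**

Put $F_{\zeta',\zeta}(x,y)=\langle\zeta',w_xv_y\zeta\rangle$, with inner products linear in the second variable. Then (9) is equivalent to
$$\langle\zeta',a(\cdot)\zeta\rangle=F_{\zeta',\zeta}(q,r)\,\eta(a)\qquad\text{for all }\zeta,\zeta'.\tag{10}$$
Translations commute with complex conjugation, so $\overline{F(q,r)\xi}=\bar F(-q,-r)\bar\xi$. By (2),
$$\overline{F_{\zeta,\zeta'}(-x,-y)}=u(x)\bar u(y)F_{\zeta',\zeta}(x,y).$$
Conjugating (10) therefore gives $a^*\in\mathfrak N$ and $\eta(a^*)=u(q)\bar u(r)\overline{\eta(a)}$. In particular, $\mathfrak N$ is a two-sided ideal.

**Step 2: $a_\omega\in\mathfrak N$ if and only if $f_\omega\in H$, and then $\eta(a_\omega)=f_\omega$.**

Test (10) on product vectors and use (3). We find that $a_\omega\in\mathfrak N$, with $\eta(a_\omega)=\xi$, exactly when
$$\omega\big(\phi(p)R_{(\cdot)}\phi'(p)\big)=\phi(q)\phi'(r)\,\xi\qquad\text{for all }\phi,\phi'\in C_0(X).\tag{11}$$
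If (11) holds, let $\phi=\phi'$ run through an approximate unit. The left side tends to $f_\omega$ uniformly, and the right side tends to $\xi$ in $H$. So $f_\omega=\xi$.

Conversely, let $f_\omega\in H$. We claim that
$$\omega\big(\phi(p)R_{(\cdot)}\,b\big)=\phi(q)\,b\,f_\omega\qquad(b\in R(G)''),\tag{12}$$
whenever $\phi$ is a character or lies in $C_0(X)$.

For $\phi=\gamma$ and $b=R_{g'}$, both sides are $f_\omega(\gamma\cdot g')$. This is the only use of the modular hypothesis. After integration against a function in $C_c(G)$, both sides are ultraweakly continuous in $b$ and norm continuous in $\phi$. So we may pass to all $b$, integrate over $\gamma$ against $L^1(\Gamma)$, and take uniform limits. This proves (12). Taking $b=\phi'(p)$, which equals $\phi'(r)$ on $H$, gives (11).

Put $\mathfrak N_0=\{a_\omega:f_\omega\in H\}$. The $a_\omega$ form an algebra by the pentagon equation. By Step 2, $\mathfrak N_0$ is the intersection of this algebra with $\mathfrak N$, so it is also an algebra. Functionals $\omega=\langle\xi',\cdot\,\xi\rangle$ with $\xi,\xi'\in C_c(G)$ show that $\mathfrak N_0$ is dense in $D$ and that $\eta(\mathfrak N_0)$ is dense in $H$.

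**Step 3: the trace.**

Fix a unit vector $\zeta\in E\otimes E$ and define
$$h(a)=\int_G\langle\zeta,a(g)\zeta\rangle\,dg\qquad(a\in D_+).$$
This weight is lower semicontinuous, being the supremum of the integrals over compact sets. By (9), $h(a^*a)=\|\eta(a)\|^2$ for $a\in\mathfrak N$.

Conversely, suppose that $h(a^*a)<\infty$, so that $a(\cdot)\zeta$ is square integrable. Choose a bounded approximate unit $(e_i)$ of $D$ in $\mathfrak N_0$. Then $e_ia\in\mathfrak N$, and
$$T(\eta(e_ia)\otimes\zeta)=T(e_i\otimes1)T^*\big(a(\cdot)\zeta\big)$$
converges, because $e_i\to1$ strongly on $H$. Since $\eta$ is closed, $a\in\mathfrak N$ and $\eta(e_ia)\to\eta(a)$.

Thus $\eta$ is a GNS map for $h$, and $h$ does not depend on $\zeta$. It is densely defined, it is faithful because $\eta$ is injective, and it is a trace by Step 1.

Step 1 also gives $\|\eta(e_ib)\|\le\|\eta(e_i)\|\,\|b\|$. So $e_ia$ is a limit, in the graph norm, of elements $e_ia'\in\mathfrak N_0$ with $a'\in\mathfrak N_0$. Hence $\mathfrak N_0$ is a core, and $\eta$ is the closure of $a_\omega\mapsto f_\omega$.

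**Step 4: invariance.**

Let $\varphi\in D^*$ and $b=(\mathrm{id}\otimes\varphi)W\in M(C_r^*(G))$. From $(\mathrm{id}\otimes\Delta^\Psi)W=W_{12}W_{13}$ we get
$$(\mathrm{id}\otimes\varphi)\Delta^\Psi(a_\omega)=a_{\omega(\cdot\,b)}.$$
By (12) with $\phi=1$, and Step 2,
$$\eta\big((\mathrm{id}\otimes\varphi)\Delta^\Psi(a)\big)=\big((\mathrm{id}\otimes\varphi)W\big)\eta(a)\tag{13}$$
for $a\in\mathfrak N_0$. Since $\mathfrak N_0$ is a core, this holds for all $a\in\mathfrak N$.

Finally, let $\varphi$ be a state, with GNS representation $\sigma$ and cyclic vector $\xi$. Choose an orthonormal basis $(\varepsilon_k)$ of its Hilbert space. For $a\in\mathfrak N$ put
$$\varphi_k=\langle\varepsilon_k,\sigma(\cdot)\xi\rangle,\qquad c_k=(\mathrm{id}\otimes\varphi_k)\Delta^\Psi(a).$$
Then $(\mathrm{id}\otimes\varphi)\Delta^\Psi(a^*a)=\sum_kc_k^*c_k$. The sum converges on every positive functional by Parseval's identity, and hence in norm by Dini's theorem. Lower semicontinuity, (13) and the unitarity of $W$ give
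$$h\big((\mathrm{id}\otimes\varphi)\Delta^\Psi(a^*a)\big)=\sum_k\|\eta(c_k)\|^2=\big\|\big((\mathrm{id}\otimes\sigma)W\big)(\eta(a)\otimes\xi)\big\|^2=h(a^*a).$$
So $h$ is right invariant. This proves B(4). ∎

The trace $h\circ\kappa$ is then left invariant. Under the hypothesis of B(4), $(D,\Delta^\Psi)$ is therefore also a locally compact quantum group in the sense of Kustermans and Vaes.
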